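# THE COUNTERFEIT COIN PROBLEM AT POSITIVE DENSITY

Claude

*Autonomous unpublished manuscript*

A set of $n$ coins contains $d$ counterfeit ones, which have to be identified with a two-pan balance. At least $\log_3\binom nd$ weighings are necessary in the worst case, and Pyber's upper bound exceeds this quantity by a term proportional to $d$. It is shown that there is an absolute constant $p_0>0$ such that, for $d\le p_0n$ and any $\varepsilon>0$, the excess is at most $\varepsilon d+C_\varepsilon\log n$. In particular, the information bound is asymptotically *exact* when the counterfeit coins have a fixed density $p\le p_0$. The case of larger densities remains open. The proof represents the asymptotic cost of the search by a noncommutative operation on the positive reals and analyzes a functional inequality satisfied by this operation.

**1. Introduction.** The subject of this paper is the search for many counterfeit coins with a balance. There are $n$ coins, exactly $d$ of which are counterfeit. The genuine coins have a common weight, and the counterfeit coins have a common larger weight. A weighing compares two disjoint sets of the same cardinality and has three possible outcomes. It may depend on the earlier outcomes.

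Let $M(n,d)$ be the least number of weighings which identifies the counterfeit coins in the worst case. Throughout, $\log$ is the logarithm in base 3. For all $n$ and $d$,

$$\log\binom nd\le M(n,d)\le\Big\lceil\log\binom nd\Big\rceil+15d. \tag{1}$$

The first inequality is the information bound, and the second is a theorem of Pyber [13]. The question is whether a term of order $d$ is really needed. When $d$ is proportional to $n$, this term has the same order as the information bound, so that (1) does not even give the leading constant of $M(n,d)$.

EXAMPLE (Independent blocks). Suppose that each coin is counterfeit with probability $p$, independently of the others. A weighing loses no information only if its three outcomes are equally likely. For coins which have never been weighed, the probability of equilibrium is one of countably many polynomials in $p$, none identically $1/3$. Hence, for all but countably many $p$, a method which treats blocks of a fixed size separately loses a fixed amount in each block. To avoid a linear loss, almost all weighings must be finely adjusted with the help of partial information from earlier ones.

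*Priority queries.* Most of the analysis concerns an auxiliary problem. Each of a set of *items* is positive or negative, and the states have to be determined with queries of the following type.

PRIORITY QUERY $(A,B)$, for disjoint sets of items $A$ and $B$.

---

– If $A$ contains a positive item $\longrightarrow$ ANSWER $+$.

– Otherwise, if $B$ contains a positive item $\longrightarrow$ ANSWER $-$.

– Otherwise $\longrightarrow$ ANSWER $0$.

---

In this model a set of items behaves as a single item, positive when one of its members is. The questions asked by one algorithm can therefore serve as the items of another.

*A functional inequality.* Consider a binary question whose negative and positive answers lead to situations of "sizes" $z$ and $x$. A price $z\oplus x$ will be attached to it, the value $z+x$ meaning that no information is lost. Two items can be examined by asking first whether at least one of them is positive. This gives

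$$(z\oplus y)\oplus x\le z\oplus(y\oplus x).$$

Since a query separates three situations, one also has $(x\oplus x)\oplus x\le3x$. The operation need be neither commutative nor associative. Nevertheless, these inequalities force $z\oplus x\le z+x$ when $x/z$ is small.

*Literature.* The search for several counterfeit coins goes back to Bellman and Gluss [4] and Cairns [5]. See Aigner [2] and Guy and Nowakowski [8] for overviews. Pyber's bound was improved by Aigner and Li [3], who only assume an upper bound on the number of counterfeit coins. Diaco [6] describes the later lack of progress on the general problem. We know of no earlier bound with an excess $o(d)$.

For $k$ sets of $m$ coins with one counterfeit coin in each, Li [10] obtains $\lceil k(\log m+0.076)\rceil$ weighings. When nothing is known about $d$, Li [9] obtains $\lceil7n/11\rceil$ weighings, the information bound being about $n\log2$.

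Several ideas used below have precedents.

- Dual descriptions of amortized costs are central in Strassen [17] and in Robere and Zuiddam [14].
- Feeding the by-products of a procedure back into it appears in Schalkwijk [15] and Peres [12], and mass production of partial information in Schönhage, Paterson and Pippenger [16].
- The first inequality above is a one-sided, worst-case analogue of the fundamental equation of information [1].
- Priority queries are a three-valued relative of cascaded group tests [11].
- The two sizes of entries in Lemma 6 are those of a Golomb code [7].

The only result on search problems used without proof is (1).

*Contributions of the paper.* The main result, Theorem 7, gives an absolute constant $p_0>0$ such that, for every $\varepsilon>0$,

$$M(n,d)\le\log\binom nd+\varepsilon d+C_\varepsilon\log n,\qquad1\le d\le p_0n. \tag{2}$$

*A. The linear term.* By (2), the term $15d$ of (1) can be replaced by $o(d)$ when $d\le p_0n$ and $d/\log n\to\infty$.

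*B. Positive density.* With $H(p)=-p\log p-(1-p)\log(1-p)$, it follows that

$$\lim_{n\to\infty}\frac{M(n,\lfloor pn\rfloor)}n=H(p),\qquad0<p\le p_0. \tag{3}$$

This is an equality for each fixed $p$, not only an estimate as $p$ goes to 0.

*Outline of the paper.* Section 2 constructs the operation $\oplus$. Section 3 analyzes the functional inequality and solves the problem for priority queries. Section 4 shows that, after a small number of preliminary weighings, a priority query costs a single weighing. Section 5 proves (2).

**2. Existence of a price function.** In this section, the asymptotic loss of the best strategy using priority queries is expressed through an operation of the following kind.

DEFINITION 1. An operation $\oplus$ on $(0,\infty)$ is *admissible* if, for all positive $x,y,z,c$:

(A1) it is nondecreasing in each variable, $(cz)\oplus(cx)=c(z\oplus x)$, and $\max(z,x)\le z\oplus x\le3\max(z,x)$;

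(A2) $(z\oplus y)\oplus x\le z\oplus(y\oplus x)$;

(A3) $(x\oplus x)\oplus x\le3x$.

DEFINITION 2. A *label* is a pair $a=(a_0,a_1)$ of positive numbers, and $\|a\|=\max(a_0,a_1)$. The *cost* of a family of $m$ items with labels $a^1,\dots,a^m$ is

$$\Gamma=\min_S\max_{\omega\in\{0,1\}^m}\Big(T_S(\omega)+\sum_{i=1}^m\log a^i_{\omega_i}\Big).$$

Here $\omega_i=1$ means that item $i$ is positive, $S$ ranges over the deterministic strategies which determine $\omega$ by priority queries, and $T_S(\omega)$ is the number of queries made.

Fix a finite set $\mathcal A$ of labels. For $\nu\in\mathbb N^{\mathcal A}$, let $\Gamma(\nu)$ be the cost of a family with $\nu_a$ items of label $a$, and let $(e_a)$ be the unit vectors. The function $\Gamma$ is subadditive, and

$$\log\|a\|\le\Gamma(\nu+e_a)-\Gamma(\nu)\le1+\log\|a\|. \tag{4}$$

For the upper bound, query the additional item alone. For the lower bound, give this item the state $i$ for which $a_i=\|a\|$. Each query can then be answered with at most one query on the other items.

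By subadditivity and (4), the limit

$$\Phi(\mu)=\lim_{n\to\infty}\Gamma(\lfloor n\mu\rfloor)/n,\qquad\mu\in\mathbb R_+^{\mathcal A},$$

exists, uniformly on bounded sets. It is Lipschitz, positively homogeneous and subadditive, hence convex. For the label $\pi=(1-p,p)$, the number $\rho(p)=\Phi(e_\pi)$ does not depend on $\mathcal A\ni\pi$. It is the asymptotic loss per item.

LEMMA 1. *Let $\mu\in\mathbb R_+^{\mathcal A}$, $t>0$ and $a,b,f,h\in\mathcal A$. If $a\le cb$ coordinatewise, then*

$$\Phi(\mu+te_a)\le\Phi(\mu+te_b)+t\log c. \tag{5}$$

*In all cases, $\Phi(\mu+te_a+te_b)$ is bounded above by both*

$$t+\max\{\Phi(\mu+te_b)+t\log a_1,\ \Phi(\mu)+t\log(a_0\|b\|)\} \tag{6}$$

*and*

$$\max_{i=0,1,2}\{\Phi(\mu+t\sigma_i)+tc_i\}, \tag{7}$$

*where $\sigma_0=e_h$, $\sigma_1=e_h+e_f$, $\sigma_2=e_h+e_f+e_b$ and*

$$c_0=\log\frac{a_0b_0}{h_0},\qquad c_1=\log\frac{a_0b_1}{h_1f_0},\qquad c_2=\log\frac{a_1}{h_1f_1}.$$

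PROOF. Relation (5) follows from the definition. In the rest of the proof, a *pair* consists of a first item of label $a$ and a second item of label $b$.

Take $N$ pairs and query each of them, with the first item as $A$ and the second as $B$. Both states are determined unless the answer is $+$, in which case only the second remains unknown. Therefore

$$\Gamma(\nu+Ne_a+Ne_b)\le N+\max_{0\le k\le N}\{\Gamma(\nu+ke_b)+k\log a_1+(N-k)\log(a_0\|b\|)\}.$$

Passing to the limit and using the convexity of $\Phi$ gives (6).

For (7), a family $K(\nu+Ne_a+Ne_b)$ is processed in $K$ rounds. Two waiting lists are kept. List 1 holds the unexamined first items of the pairs known to contain a positive item. List 2 holds the unexamined second items of the pairs whose first item has been found positive. In each round, an optimal strategy is applied to a batch consisting of:

- a new family $\nu$, and $N$ new pairs, each treated as one item of label $h$;
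- $N$ items of list 1, with label $f$, if this list has at least $N$ items;
- $N$ items of list 2, with label $b$, if both lists have at least $N$ items.

List 2 can grow only in a round where list 1 is served. By induction, both lists always have fewer than $2N$ items. The pairs unfinished after the last round are completed with $O(N)$ queries.

A finished pair is of type 0 if both items are negative, of type 1 if only the second is positive, and of type 2 if the first is positive. For a pair of type $i$, its true contribution to the sum in Definition 2 exceeds its total contribution to the batches by exactly $c_i$.

Let $K_i$ be the number of rounds in which $i$ lists are served. Such a round has batch $\nu+N\sigma_i$. Since the lists are bounded, there are $NK_i+O(N)$ finished pairs of type $i$. Consequently,

$$\Gamma\big(K(\nu+Ne_a+Ne_b)\big)\le K\max_i\{\Gamma(\nu+N\sigma_i)+Nc_i\}+O(N),$$

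where the last term does not depend on $K$. Divide by $K$ and let $K\to\infty$. Then take $\nu=\lfloor n\mu\rfloor$ and $N=\lfloor nt\rfloor$, divide by $n$ and let $n\to\infty$. □

PROPOSITION 3 (Representation of the loss). *For each $p\in(0,1)$, there is an admissible operation such that $(1-p)\oplus p=3^{\rho(p)}$.*

PROOF. The convex function $\Phi$ is differentiable on a dense subset of the open orthant. At a point $\mu$ of this subset, put $V(a)=3^{\partial_a\Phi(\mu)}$. Relation (4) and Lemma 1, with $t\to0$, give

$$\|a\|\le V(a)\le3\|a\|,\qquad V(a)\le cV(b)\ \text{ if }a\le cb, \tag{8}$$

$$V(a)V(b)\le3\max\{a_1V(b),\ a_0\|b\|\}, \tag{9}$$

$$V(a)V(b)\le V(h)\max\Big\{\frac{a_0b_0}{h_0},\ \frac{a_0b_1V(f)}{h_1f_0},\ \frac{a_1V(f)V(b)}{h_1f_1}\Big\}. \tag{10}$$

By homogeneity, $\Phi(\mu)=\sum_a\mu_a\log V(a)$. Letting $\mu\to e_\pi$ and taking a limit point, one obtains a function $V$ on $\mathcal A$ which satisfies (8)–(10) and $\log V(\pi)=\rho(p)$.

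Each of these conditions is closed and involves finitely many labels. By compactness of $\prod_a[\|a\|,3\|a\|]$, there is a function $V$ on the set of *all* labels which satisfies all of them.

Define $z\oplus x=V(z,x)$. Property (A1) follows from (8). For $b=(z,y)$ and $a=(1,x/V(b))$, one has $V(a)V(b)=(z\oplus y)\oplus x$. With $z=y=x$, relation (9) is (A3). With $f=(y,x)$ and $h=(z,V(f))$, the three terms of the maximum in (10) are equal to 1, and this is (A2). □

**3. Admissible operations.** In this section $\oplus$ is an admissible operation and

$$g(t)=(1\oplus t)-1,\qquad\text{so that}\qquad z\oplus x=z+z\,g(x/z).$$

By (A1), $g$ is nonnegative, nondecreasing and continuous. The goal is to prove that $g(t)\le t$ for small $t$.

Write $[x_0,x_1,\dots,x_k]=(\cdots(x_0\oplus x_1)\oplus\cdots)\oplus x_k$. From (A1), and from (A2) by induction,

$$(cz)\oplus x\ge c(z\oplus x),\qquad0<c\le1, \tag{11}$$

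$$[z,y_0,\dots,y_k]\le z\oplus[y_0,\dots,y_k]. \tag{12}$$

LEMMA 2. *Let $X=3^{-j}$ with $j\ge0$ an integer. If $(x_1,\dots,x_k)$ is a concatenation of $2/X$ cells, each equal to $(X)$ or to $(X/3,X/3,X/3)$, then $[1,x_1,\dots,x_k]\le3$. Moreover, $g(t)\le9t$ on $(0,1]$.*

PROOF. By (12) and (A3), a bracket does not decrease when three consecutive entries equal to $x$ are replaced by one entry $3x$. Repeating this leads to $[1,1,1]\le3$.

If all cells are $(X)$, each entry multiplies the value of the bracket by at least $1+g(X/3)$. Hence $g(X/3)\le3^{X/2}-1\le X$, and so $g(t)\le9t$ for $X/9<t\le X/3$. For $1/3<t\le1$, use $g(t)\le2$. □

Put $t_0=10^{-5}$. Below, $C,C_0,C_1,\dots$ are absolute constants, and $C$ may change from line to line. The absolute constant $\tau_1>0$ is chosen after them, small enough for the finitely many estimates which require $\tau$ to be small. Lemmas 3–6 are proved under the following condition.

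ASSUMPTION (H). *The number $\tau\in(0,\tau_1]$ satisfies $g(\tau)\ge\tau$.*

Define

$$\kappa=1+\alpha=\max_{\tau\le t\le t_0}\frac{g(t)}t,\qquad\lambda=\frac{g(\tau)}{\kappa\tau},\qquad I=[30\tau,32\tau].$$

Let $\eta$ be the least nonnegative number such that

$$g(t)\le(1+\eta)t\ \text{ on }[\tau,1/2]\qquad\text{and}\qquad g(t)\ge(1-\eta)t\ \text{ on }I.$$

Then $0\le\alpha\le\eta\le8$ and $1/\kappa\le\lambda\le1$.

Since $\alpha$ may be arbitrarily small, all errors must eventually be proportional to it. For this reason, the gap in the next lemma is filled exactly, with entries of relative size $\tau$ followed by one adjustable entry of relative size in $I$.

LEMMA 3 (Padding inequality). *There is a constant $C_1$ such that, if $y\ge30\tau$ and $y+C_1\tau\le x\le1$, then*

$$g(x)\ge g(y)+\lambda(x-y)-C_1\eta\tau.$$

PROOF. Put $C_0=128(1+1/t_0)$, $C_1=8C_0+3600$ and $S=(x-y-C_0\eta\tau)/\kappa$. Then $400\tau\le S\le1/\kappa$.

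Start from $L_0=1\oplus y\in[1,3]$, and set $L_i=L_{i-1}\oplus x_i$, where the $x_i$ are chosen as follows. If the remainder $S-(x_1+\dots+x_{i-1})$ exceeds $32\tau L_{i-1}$, take $x_i=\tau L_{i-1}$. Otherwise take $x_i$ equal to the remainder, put $k=i$ and stop. Note that $k\ge2$.

For $i<k$, one has $L_i=L_{i-1}+\lambda\kappa x_i$, and so $L_i\le3+\kappa S\le4$. The last entry satisfies $x_k>31\tau L_{k-2}\ge30\tau L_{k-1}$, hence $x_k/L_{k-1}\in I$. All the $x_i$ thus lie in $[\tau,128\tau]$, and

$$L_k\ge L_0+\lambda\kappa(S-x_k)+(1-\eta)x_k\ge L_0+\lambda\kappa S-256\eta\tau. \tag{13}$$

Define $U_0=y$ and $U_i=U_{i-1}+c_ix_i$, where $c_i=\kappa$ if $x_i\le t_0U_{i-1}$ and $c_i=1+\eta$ otherwise. In the second case $x_1+\dots+x_{i-1}\le128\tau/t_0$, so the corresponding $x_i$ have sum at most $C_0\tau$. Therefore

$$U_k\le y+\kappa S+C_0\eta\tau=x.$$

The ratios $x_i/U_{i-1}$ are at least $\tau$, because $U_{i-1}\le1$. They are also at most $1/2$. Indeed, $x_i\le4\tau$ and $U_{i-1}\ge30\tau$ for $i<k$, while $U_{k-1}\ge S-x_k\ge272\tau$. It follows that $U_{i-1}\oplus x_i\le U_i$, and hence $[y,x_1,\dots,x_k]\le x$.

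By (12), $L_k\le1\oplus x$. The result now follows from (13). □

LEMMA 4. *For $30\tau\le t\le1/2$, one has $g(t)\le t+2(1-\lambda)+C\eta\tau$.*

PROOF. Let $w=1\oplus1\in[1,3]$. Lemma 3 with $y=30\tau\in I$ and $x=1/w$ gives $g(1/w)\ge\lambda/w-C\eta\tau$. By (A3),

$$3\ge w\oplus1=w+w\,g(1/w)\ge w+\lambda-C\eta\tau.$$

Lemma 3 with $y=t$ and $x=1$ gives $w\ge1+g(t)+\lambda(1-t)-C_1\eta\tau$. Combining the two relations, $g(t)\le\lambda t+2(1-\lambda)+C\eta\tau$. □

The next lemma controls the adjustable entries. A bracket which starts with one of them runs through about $1/\tau$ ratios of order $\tau$, and the price of the first entry is shared among all these ratios.

LEMMA 5. *The relation $\eta\le C\alpha$ holds.*

PROOF. Since $1-\lambda\le\alpha$, Lemma 4 and the definition of $\alpha$ give a constant $C_2\ge1$ such that, with $\zeta=C_2(\alpha+\eta\tau)$, one has $g(t)\le(1+\zeta)t$ on $[\tau,1/2]$. With $D(t)=\max(t-g(t),0)$, this implies

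$$g(t)\le(1+\zeta)t-D(t),\qquad\tau\le t\le1/2. \tag{14}$$

It is enough to prove that $\eta\le C\zeta$, because the term $CC_2\eta\tau$ is then absorbed by the left-hand side. As $\eta\le8$, one may assume $\zeta\le10^{-6}$. By (14), only the lower bound on $I$ has to be established.

*An averaged bound.* For $y\in I$, put

$$w_i=(1+y)(1+\tau)^i-1,\qquad x_i=w_i-w_{i-1}=\tau(1+w_{i-1}),\qquad W_i=[y,x_1,\dots,x_i],$$

and consider the indices with $w_i\le1/3$. The ratio $x_i/((1+\zeta)w_{i-1})$ lies in $[\tau,1/2]$, so (14) gives $W_i\le(1+\zeta)w_i$ by induction. In particular $W_i\in[\tau,1/2]$.

In the other direction, $1\oplus y\ge(1-32\zeta)(1+y)$, and $(1+w_{i-1})\oplus x_i\ge1+w_i$ by (H). Relations (11), (12) and (14) then give

$$(1-32\zeta)(1+w_i)\le[1,y,x_1,\dots,x_i]\le1\oplus W_i\le1+(1+\zeta)W_i.$$

With $\delta=2000\zeta$, one obtains

$$(1-\delta)w_i\le W_i\le(1+\zeta)w_i\qquad\text{if }1/40\le w_i\le1/3. \tag{15}$$

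Let $J$ be the interval of indices with $1/40\le w_{i-1}\le1/4$. It has at most $1/\tau$ elements. For $i\in J$, put $t_i=x_i/w_{i-1}\in[5\tau,41\tau]$ and $t_i'=t_i/(1-\delta)$. By (14), (15) and the monotonicity of $g$,

$$\frac{W_i}{W_{i-1}}\le1+g(t_i')\le1+t_i+C\zeta\tau-D(t_i')\le\frac{w_i}{w_{i-1}}\exp\Big(C\zeta\tau-\frac{D(t_i')}2\Big).$$

Taking the product over $J$ and using (15) at both ends gives $\sum_{i\in J}D(t_i')\le C\zeta$.

Now let $\ln(1+y)$ run over an interval of length $\ln(1+\tau)$, which is possible with $y\in I$. The points $s=\ln(1+w_{i-1})$, $i\in J$, then cover $[\ln(41/40),\ln(5/4)]$ exactly once, up to a finite set. Moreover,

$$t_i'=\frac{\tau}{(1-\delta)(1-e^{-s})}.$$

This monotone function of $s$ has a derivative bounded in absolute value by $C\tau$, and its range contains $[6\tau,28\tau]$. Integrating with respect to $\ln(1+y)$ therefore gives

$$\int_{6\tau}^{28\tau}D(t)\,dt\le C\zeta\tau^2. \tag{16}$$

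*A pointwise bound.* Let $t\in I$ and $t'=t/(1+\zeta)$. For $v\in[6\tau,7\tau]$, define $u$ by $(1+u)(1+v)=1+t'$. Then $u\in[21\tau,26\tau]$ and $|du/dv|\ge1/2$. By (16), $v$ can be chosen so that $D(u)+D(v)\le C\zeta\tau$.

Put $x=v(1+u)=t'-u$. Since $x/u\in[\tau,1/2]$, relation (14) gives $u\oplus x\le(1+\zeta)t'=t$. By (A2) and (11),

$$1\oplus t\ge(1\oplus u)\oplus x\ge(1+t')(1-D(u))(1-D(v))\ge1+t-C\zeta\tau.$$

Thus $g(t)\ge(1-C\zeta)t$ on $I$. The lemma is proved. □

By Lemmas 3–5, there is a constant $C_3\ge30$ such that

$$g(x)\ge g(y)+\lambda(x-y)-C_3\alpha\tau,\qquad30\tau\le y\le x-C_3\tau,\ x\le1, \tag{17}$$

$$g(t)\le t+2(1-\lambda)+C_3\alpha\tau,\qquad30\tau\le t\le1/2, \tag{18}$$

$$g(30\tau)\ge30\tau-C_3\alpha\tau. \tag{19}$$

LEMMA 6 (Location of the maximum). *Let $C_4=1800C_3$. If $\alpha>0$ and $t\in[\tau,t_0]$ satisfies $g(t)=\kappa t$, then $t\le C_4\tau$.*

PROOF. Suppose that $t>C_4\tau$. Put $\theta=1/100$ and $\beta=\alpha/\kappa\in(0,1)$. Choose $X=3^{-j}$ such that $b=(1-\theta)X/(3t)$ lies in $[1,3)$. Then $X\le10^{-4}$.

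Build a sequence of $2/X$ cells as in Lemma 2, and write $z_i=[1,x_1,\dots,x_i]$, $0\le i\le k$. A cell is $(X/3,X/3,X/3)$ if the value reached before it is at most $b$, and is $(X)$ otherwise. By Lemma 2, $1\le z_i\le3$ and $z_i-z_{i-1}\le9x_i$.

Let $\varphi_i=tz_{i-1}/x_i$. For an entry $X$, one has $\varphi_i=(1-\theta)z_{i-1}/(3b)$ with $z_{i-1}>b$. For an entry $X/3$, one has $\varphi_i=(1-\theta)z_{i-1}/b$ with $z_{i-1}\le b+6X$. In both cases $1/4\le\varphi_i\le1-\theta/2$, and

$$\varphi_i\ge\varphi(z)-\theta-9X\qquad\text{for }z\in[z_{i-1},z_i], \tag{20}$$

where $\varphi(z)=z/b$ on $[1,b]$ and $\varphi(z)=z/(3b)$ on $(b,3]$.

Relation (17) applies with $y=t$ and $x=x_i/z_{i-1}=t/\varphi_i$. Since $\lambda\ge1/\kappa$, it gives

$$z_i-z_{i-1}\ge x_i\Big(v_i-\frac{C_3\alpha}{C_4}\Big),\qquad v_i=\kappa\varphi_i+\frac{1-\varphi_i}\kappa.$$

Put $h_i=1-\beta(2\varphi_i-1)\in(0,2)$. With $\psi=1-\varphi_i\le3/4$, a direct expansion shows that

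$$\kappa^2(v_ih_i-1)=\psi\alpha^2\big(2\kappa+1-2\psi(\kappa+1)\big)\ge0.$$

As $\alpha\le9\beta$, it follows that $h_i(z_i-z_{i-1})\ge x_i(1-\theta\beta)$.

Sum over $i$, using $\sum x_i=2$ and (20). The integrand below is positive, so the integral can be extended from $z_k$ to 3:

$$2(1-\theta\beta)\le\int_1^3\big(1-\beta(2\varphi(z)-1)+2\beta(\theta+9X)\big)\,dz.$$

Now $\int_1^3\varphi=(b+3/b)/3\ge2/\sqrt3$. After division by $\beta$, one gets $4/\sqrt3-2\le6\theta+36X$. The left-hand side exceeds $0.3$ and the right-hand side is less than $0.07$, a contradiction. □

THEOREM 4 (Absence of loss for small ratios). *There is an absolute constant $\tau_0>0$ such that every admissible operation satisfies $z\oplus x\le z+x$ whenever $x/z\le\tau_0$.*

PROOF. Take $\tau_0=\tau_1/C_4$, and suppose that $g(\tau)>\tau$ for some $\tau\le\tau_0$. By Lemma 6, the maximum defining $\kappa$ is attained at a point not larger than $\tau_1$. Replace $\tau$ by this point. Assumption (H) still holds, and now $\alpha>0$ and $\lambda=1$.

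With $K=2C_3$, relation (18) gives $g(t)\le(1+\alpha/2)t$ on $[K\tau,1/2]$. Put $y=30\tau$, $L_0=1\oplus y$, and

$$x_i=\tau L_{i-1},\qquad L_i=L_{i-1}\oplus x_i,\qquad S_i=x_1+\dots+x_i,\qquad U_i=y+(1+\alpha/2)S_i.$$

Then $L_i=L_0+\kappa S_i$. Let $k$ be the first index with $U_k>1/K$. For $i\le k$, one has $\tau\le x_i\le4\tau$ and $30\tau\le U_{i-1}\le1/K$, so that $x_i/U_{i-1}\in[K\tau,1/2]$. Hence $[y,x_1,\dots,x_k]\le U_k\le1/2$. By (19), (12) and (18),

$$1+y-C_3\alpha\tau+(1+\alpha)S_k\le L_k\le1\oplus U_k\le1+y+(1+\alpha/2)S_k+C_3\alpha\tau.$$

Since $\alpha>0$, this implies $S_k\le4C_3\tau$. But $S_k\ge(1/K-30\tau)/5$ by the choice of $k$, which is impossible for $\tau_1$ small. □

From now on, $p_0=\min(\tau_0/2,1/4)$.

COROLLARY 5 (Search with priority queries). *Let $0<\gamma\le p_0$ and $\delta>0$. There are arbitrarily large integers $m$ with the following property. For every $p\in[\gamma,p_0]$, some strategy determines the states of $m$ items with at most*

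$$k\log\frac1p+(m-k)\log\frac1{1-p}+\delta m$$

*priority queries, where $k$ is the number of positive items, which is not known in advance.*

PROOF. Proposition 3 and Theorem 4 give $\rho(p)\le0$ for $p\le p_0$. Each such $p$ therefore has a block size and a strategy with error $\delta/2$ per item. The same strategy has error at most $\delta$ per item on a neighborhood of $p$. Cover $[\gamma,p_0]$ by finitely many of these neighborhoods, and take for $m$ any common multiple of their block sizes. □

**4. Simulation with a balance.** A priority query $(A,B)$ is the sign of a linear form in which $A$ has a much larger coefficient than $B$. A balance only provides the coefficients $0$ and $\pm1$. In this section, larger coefficients are obtained from long sums whose values have been determined beforehand. Some coins of known weight are needed first.

LEMMA 7 (Reference coins). *Let $R$ and $s$ be positive integers with $R\le d$ and $s\le n/(4d)$. Then $R$ counterfeit coins and $Rs$ genuine coins can be found with $O(R\log n)$ weighings.*

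PROOF. Take a set containing a counterfeit coin. Put one coin aside if its size is odd, compare the two halves of the rest, keep a half of maximal weight, and repeat until nothing is left. One of the at most $\log_2n+1$ coins put aside is counterfeit, and a heaviest one is found by pairwise comparisons. This is done $R$ times, each coin found being removed.

For the genuine coins, keep a half of minimal weight instead, discarding any odd coin, and stop after $\lfloor\log_2d\rfloor+1$ steps. The set obtained contains no counterfeit coin. If one starts with at least $n/2$ coins, it has at least $\lfloor n/(4d)\rfloor\ge s$ coins, and $s$ of them are removed. This can be done $R$ times because $R+Rs\le n/2$. □

A *parcel* is a set of $s$ coins. Suppose that each of the parcels considered is known to contain at least $r$ counterfeit coins, with the same $r\in\{0,1\}$. The *surplus* of a parcel is its number of counterfeit coins minus $r$. The parcel is *positive* if its surplus is positive, and *negative* otherwise.

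PROPOSITION 6 (Classification of parcels). *For $0<\gamma\le p_0$ and $\delta>0$, there is an integer $R$ with the following property. Let $p\in[\gamma,p_0]$, and let $N$ disjoint parcels be given, together with $R$ counterfeit and $Rs$ genuine coins outside them. A weighing procedure divides the parcels into four classes:*

(1) *$N_+$ parcels known to be positive;*

(2) *$N_-$ parcels known to be negative;*

(3) *"crowded" parcels, whose total surplus exceeds their number if there are any;*

(4) *at most $R$ "leftover" parcels.*

*The number of weighings is at most*

$$N_+\log\frac1p+N_-\log\frac1{1-p}+\delta N.$$

PROOF. Take $m\ge3/\delta$ from Corollary 5, applied with $\delta/3$. Choose an integer $L$ such that $m\lceil\log_2(Lm+1)\rceil/L\le\delta/3$.

Write $y(U)$ for the total surplus of a set $U$ of parcels. For disjoint sets $U,V$ and an integer $c$, the sign of $y(U)-y(V)+c$ is obtained in one weighing. Put $U$ and $V$ on opposite pans, add known counterfeit coins to account for $c$ and $r$, and equalize the cardinalities with genuine coins. In all the uses below, $|U|$, $|V|$ and $|c|$ are bounded in terms of $m$ and $L$. The reference coins are therefore sufficient if $R$ is large enough.

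*Blocks.* Group the parcels into blocks of $m$. One weighing per block decides whether its total surplus exceeds $m$. If it does, its parcels are declared crowded. This takes at most $\delta N/3$ weighings.

*Arrays.* Group the other blocks into arrays of $L^m$ blocks, indexed by $v\in\{1,\dots,L\}^m$. Fewer than $m+mL^m$ parcels are left over by the two groupings.

Denote by $(i,v)$ the $i$th parcel of block $v$. A *line* is a set of $L$ parcels obtained by fixing $i$ and all but one of the coordinates of $v$. Its total surplus is at most $Lm$, and is found by binary search. There are $m/L$ lines per parcel, so all lines are measured with at most $\delta N/3$ weighings.

*Queries.* Let $A$ and $B$ be disjoint sets of parcels in one block. Each parcel of $A$ lies on $m$ lines, which meet only at this parcel and contain no other parcel of the block. Lines through different parcels of $A$ are disjoint.

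Let $V$ consist of $B$ and of all the parcels of these lines which are not in $A$. Let $c$ be the sum of the surpluses of these lines, which is known. Then $y(V)=y(B)+c-m\,y(A)$, so that

$$y(A)-y(V)+c=(m+1)\,y(A)-y(B).$$

Since $0\le y(B)\le m$, the sign of this quantity is the answer to the priority query $(A,B)$. The strategy of Corollary 5 can thus be run in each block at one weighing per query. The proposition is proved. □

**5. Asymptotic number of weighings.** When the density is bounded below, Proposition 6 can be applied to single coins. For smaller densities, it is applied to parcels whose size is a power of 3.

THEOREM 7 (The information bound at small density). *For every $\varepsilon>0$, there is a constant $C_\varepsilon$ such that, for $1\le d\le p_0n$,*

$$\log\binom nd\le M(n,d)\le\log\binom nd+\varepsilon d+C_\varepsilon\log n.$$

*In particular, relation (3) holds.*

PROOF. Choose $\gamma>0$ with $3^{32}\gamma\le p_0$ and $(3+2\cdot3^{32})\gamma\le\varepsilon/2$, and put $\delta=\varepsilon\gamma/8$. Let $R$ be given by Proposition 6 for $\gamma/3$ and $\delta$.

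If $d<R$, the method of Lemma 7 finds all the counterfeit coins with $O(R\log n)$ weighings. Assume that $d\ge R$. Since $\log\binom nd\ge nH(d/n)-\log(n+1)$, it is enough to prove

$$M(n,d)\le nH(d/n)+\varepsilon d+O(R\log n). \tag{21}$$

*Case $d/n\ge\gamma$.* Use Lemma 7 with $s=1$. Apply Proposition 6 to the other coins, with $r=0$ and $p=d/n$. No parcel can be crowded, and each leftover coin is compared with a genuine one. As $N_+\le d$, $N_-\le n-d$ and $\delta n\le\varepsilon d$, relation (21) follows.

*Case $d/n<\gamma$.* Choose $s=3^j$ so that $p=ds/n\in(\gamma/3,\gamma]$, and put $u=\log(1/p)\ge32$. After Lemma 7, divide the other coins into at most $d/p$ parcels and a remainder of fewer than $s$ coins. There are four steps.

(i) Apply Proposition 6 with $r=0$ and parameter $p$. Let $N_1\le d$ be the number of parcels found positive. The number of weighings is at most

$$N_1u+\frac dp\Big(\log\frac1{1-p}+\delta\Big)\le N_1u+d\log e+\Big(2\gamma+\frac{3\delta}\gamma\Big)d.$$

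(ii) Apply Proposition 6 to these $N_1$ parcels, with $r=1$ and parameter $3^{32}p$. If $N_2$ of them are found positive, the number of weighings is at most

$$N_2(u-32)+(2\cdot3^{32}\gamma+\delta)d.$$

(iii) A parcel found negative in step (ii) contains exactly one counterfeit coin. This coin is located by $j$ trisections.

(iv) Pool the remainder, all crowded and leftover parcels, and the parcels found positive in step (ii). The number $k$ of counterfeit coins in the pool is known, since all the others have been found. The pool has at most $(k+2R+1)s$ coins. By (1) and $\binom ak\le(ea/k)^k$, it is sorted with at most $k(j+16)+2R+2$ weighings.

It remains to check that

$$N_1u+N_2(u-32)+16k\le du+16R. \tag{22}$$

Consider the contribution to the left-hand side of a parcel, or of the remainder, containing $c$ counterfeit coins.

- If it does not enter step (ii), it contributes at most $16c\le cu$.
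- If it is found negative in step (ii), it contributes $u=cu$.
- If it is found positive there, then $c\ge2$ and it contributes $2u-32+16c\le cu$.
- If it is left over there, it contributes $u+16c\le cu+16$.

Finally, if the crowded parcels of step (ii) contain $c$ counterfeit coins in all, there are at most $c/2$ of them. Together they contribute at most $cu/2+16c\le cu$. This proves (22).

Since $u+j=\log(n/d)$, the total number of weighings is at most

$$d\log\frac{en}d+\Big(2\gamma+2\cdot3^{32}\gamma+\frac{4\delta}\gamma\Big)d+O(R\log n).$$

The inequality $-\ln(1-x)\ge x$ gives $nH(d/n)\ge d\log(en/d)-\gamma d$. Relation (21) follows from the choice of $\gamma$ and $\delta$. The theorem is proved. □

REMARKS.

(1) Exchanging the two kinds of coins gives $M(n,d)=M(n,n-d)$. Relation (3) therefore also holds for $1-p_0\le p<1$.

(2) The constant $p_0$ can be extracted from Section 3, but it is very small and has not been evaluated. The strategies of Corollary 5 can be found by exhaustive search. The proof gives no bound on their size, and hence none on $C_\varepsilon$.

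(3) We have not been able to prove (3) for all densities. In particular, it remains open whether the constant $7/11$ of [9] can be replaced by $\log2$. Lemma 5 uses the fact that a single query involves many items, each rarely positive, and this fails at density $1/2$.
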